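\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbf K}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathfrak d}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

\title[The asymptotic Hecke algebra beyond the Iwahori block]{A Langlands dual realization of the asymptotic Hecke algebra beyond the Iwahori block}
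\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezrukavnikov, Karpov and Krylov realized Lusztig's asymptotic affine Hecke algebra in equivariant $K$-theory for the dual group. They asked for an extension, at least conjectural, to the whole asymptotic algebra $\J(G)$ of a $p$-adic group, defined by Braverman and Kazhdan. We formulate one: the sum of the algebras $\J$ over the pure inner forms of $G$ should be Morita equivalent to a sum of $K$-theoretic convolution algebras indexed by inertial Langlands parameters. We prove this, in all depths, for general linear, symplectic, odd orthogonal and unitary groups. We also prove it for the entire unipotent part of every split simple adjoint group and its inner forms. For any group with a local Langlands correspondence, we show that the only obstruction is one Brauer class for each block.
\end{abstract}

\maketitle

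\section{Introduction}

\subsection{Lusztig's ring and the Braverman--Kazhdan algebra}
Let $F$ be a finite extension of $\mathbb Q_p$ and let $G$ be a connected reductive group over $F$. We use the same letter for its group of $F$-points.

For split $G$, Lusztig's asymptotic ring $J$ is a direct sum of rings $J_e$ indexed by the nilpotent orbits of the dual group $G^\vee$. If $Z_e$ is the reductive centralizer of $e$, then
\begin{equation}\label{iw}
J_e\simeq K_{Z_e}(Y_e\times Y_e)\simeq K_{Z_e}(\mathcal B_e^{\C^*}\times\mathcal B_e^{\C^*}).
\end{equation}
Here $Y_e$ is a finite centrally extended $Z_e$-set and $\mathcal B_e$ is the Springer fiber. The first isomorphism, a modified form of a conjecture of Lusztig \cite{L2}, is due to Bezrukavnikov and Ostrik \cite{BO}. The second is the main theorem of \cite{BKK}. It was conjectured by Qiu and Xi and also proved by Propp.

Braverman and Kazhdan \cite{BK} defined an algebra $\J(G)$ lying between the Hecke algebra $\CH(G)$ and the Schwartz algebra $\mathcal C(G)$. Its Iwahori bi-invariant part is $J\otimes\C$. The introduction of \cite{BKK} raises the problem of extending \eqref{iw} to $\J(G)$ in terms of local Langlands duality. That problem is the subject of this paper.

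\subsection{The dual side}
Let $G$ be quasi-split, with pure inner forms $G_z$, $z\in H^1(F,G)$. For an $L$-parameter $\varphi\colon W_F\times SL_2(\C)\to{}^LG$, let $S_\varphi$ be its centralizer in $G^\vee$ and put $\Gamma_\varphi=\pi_0(S_\varphi)$.

The role of $e$ is played by an \emph{inertial parameter} $\nu$, that is, the restriction of an $L$-parameter to $I_F\times SL_2(\C)$. Let $Z_\nu\subset G^\vee$ be its centralizer, a reductive group. The map $\varphi\mapsto\varphi(\Fr)$ identifies the parameters extending $\nu$ with the semisimple elements of a coset $Z_\nu\theta$. We can take $\theta$ of finite order in a finite Galois form of ${}^LG$. For a multiple $n$ of this order, put
\[
\widetilde Z_\nu=Z_\nu\rtimes\Z/n,
\]
and denote the generator of $\Z/n$ again by $\theta$.

Let $Y$ be a finite centrally extended $\widetilde Z_\nu$-set. The convolution algebra $K_{\widetilde Z_\nu}(Y\times Y)\otimes\C$ is a module over the class functions on $\widetilde Z_\nu$. We set
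\[
\K_\nu=\mathbf 1_{Z_\nu\theta}\cdot\big(K_{\widetilde Z_\nu}(Y\times Y)\otimes\C\big).
\]
We always take $n$ and $Y$ \emph{large} in the sense of Definition \ref{large}. The Morita class of $\K_\nu$ is then independent of them, and its simple modules $E(\varphi,\rho)$ are indexed by the conjugacy classes of all pairs with $\varphi$ extending $\nu$ and $\rho\in\operatorname{Irr}\Gamma_\varphi$. One may replace $Y$ by a smooth projective variety (Remark \ref{proj}).

\begin{conj}\label{conj}
The algebras $\bigoplus_{z\in H^1(F,G)}\J(G_z)$ and $\bigoplus_\nu\K_\nu$ are Morita equivalent, where $\nu$ runs over the conjugacy classes of inertial parameters.
\end{conj}

These algebras only have local units, and Morita equivalence refers to nondegenerate modules.

\subsection{Main results}

\subsubsection{Dual description of $\J$}
For split $G$, the inertial parameters that are trivial on $I_F$ are the nilpotent orbits $e$, and $\widetilde Z_e=Z_e\times\Z/n$.

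\begin{thmx}\label{A}
(a) Conjecture \ref{conj} holds for $GL_m$, $Sp_{2m}$, $SO_{2m+1}$ and $U_m$.

(b) Let $G$ be split, simple and adjoint, of any type. Let $\J(G_z)^{\mathrm{unip}}$ be the direct factor of $\J(G_z)$ corresponding to the unipotent representations. Then $\bigoplus_z\J(G_z)^{\mathrm{unip}}$ is Morita equivalent to $\bigoplus_e\K_e$.

In both cases the equivalence sends the tempered $L$-packet of $\varphi$ to the set of modules $E(\varphi,\rho)$. It sends the discrete series $\pi(\varphi,\rho)$ to $E(\varphi,\rho)$.
\end{thmx}

Part (a) involves no restriction on the depth or on $p$. Part (b) includes the blocks whose Hecke algebras have unequal parameters, and the unipotent supercuspidal representations. The factor $\Z/n$ is needed even in (b): without it, only pairs with $\rho(\varphi(\Fr))=1$ could occur.

\begin{remark}
We do not prove Conjecture \ref{conj} for all groups. Theorem \ref{A} is a Morita equivalence over $\C$, so on the Iwahori block it is less precise than \eqref{iw}. It takes the known local Langlands correspondences as input. In particular, for the groups in (a) other than $GL_m$ it rests on the endoscopic classification, and hence on the stabilization of the twisted trace formula; see \cite{AGIKMS} for the status of that input.
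\end{remark}

\subsubsection{Arbitrary groups}
Each side of Conjecture \ref{conj} is a direct sum of indecomposable algebras, which we call \emph{blocks}. Up to Morita equivalence, a block is an order in a central simple algebra over the fraction field of its center. So it has a Brauer class.

\begin{thmx}\label{B}
Suppose that $G$ has a tempered local Langlands correspondence with the properties (L1)--(L3) of Section \ref{llc}. Then this correspondence induces a bijection between the blocks of $\bigoplus_z\J(G_z)$ and those of $\bigoplus_\nu\K_\nu$, together with isomorphisms of their centers. Two corresponding blocks are Morita equivalent over their center if and only if their Brauer classes coincide.
\end{thmx}

Here is the idea of the proof. We present a block on either side as $A^\W$, where $A$ is a bundle of matrix algebras on a torus and $\W$ is a finite group. On the $p$-adic side, $A$ is glued from families of induced representations, one for each parabolic subgroup with a given Levi factor. On the dual side, it comes from the Chevalley restriction theorem. In both cases the stabilizer of a point acts on the fiber with a kernel generated by reflections, and the twisted group algebra of the quotient acts faithfully. Such an algebra $A^\W$ is determined up to Morita equivalence by its behavior in codimensions zero and one. The Langlands correspondence controls codimension one, and what remains is the Brauer class.

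\subsubsection{Schur indices of affine Hecke algebras}
We deduce Theorem \ref{A} by showing that both Brauer classes vanish. On the dual side of (b), this uses the generalized Springer correspondence for all pseudo-Levi subgroups at once. On the $p$-adic side it follows from the next result.

\begin{thmx}\label{C}
Let $H$ be a complex affine Hecke algebra with positive real parameters, Bernstein torus $\T$ and finite Weyl group $W_0$. Suppose that the stabilizer in $W_0$ of every point of $\T$ is generated by reflections. Then for every field $k_0\supset\C$, every central simple quotient of the $k_0$-algebra $H\otimes k_0$ is a matrix algebra over $k_0$.
\end{thmx}

\subsection{Earlier work}
Suzuki \cite{Su} studied the Bernstein decomposition and the cocenter of $\J(G)$, and described $\J(GL_m)$. Inner forms of $GL_m$ are treated by Dawydiak \cite{D2}. We include $GL_m$ in Theorem \ref{A} only for completeness. For the Iwahori block, algebraic families of $J$-modules appear in \cite{BKK} and \cite{D1}.

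Deriving Morita equivalences from $R$-groups goes back to work of Wassermann and Plymen on reduced $C^*$-algebras. See \cite{AA} for classical $p$-adic groups, and \cite{OS} for formal completions of the Schwartz algebra. Sections \ref{gen} and \ref{spec} adapt that idea to $\J(G)$. The comparison of the two sides through finite groups acting on tori is in the spirit of \cite{ABPS}. Theorem \ref{C} is related to the results of Delorme and Opdam \cite{DO} on cocycles of intertwining operators.

\subsection{Structure of the paper}
Section \ref{gen} contains the Morita criterion. Sections \ref{spec} and \ref{dual} describe the blocks of $\J(G)$ and of $\K_\nu$. Theorems \ref{B}, \ref{C} and \ref{A} are proved in Sections \ref{pB}, \ref{pC} and \ref{pA}.

\section{Generalities on equivariant matrix algebras}\label{gen}

\subsection{Saturated algebras}
Let $X$ be a complex torus with maximal compact subgroup $X_u$. Let $\W$ be a finite group of transformations of $X$, each a composition of a group automorphism and a translation. An element of a stabilizer $\W_x$ is a \emph{reflection} if it acts as one on the tangent space at $x$. A \emph{mirror} is a connected component of codimension one of the fixed locus of an element of $\W$. Linear parts preserve a lattice, so a general point of a mirror has a stabilizer of order two.

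An \emph{equivariant matrix algebra} is a nonzero $\W$-equivariant $\CO(X)$-algebra $A$ which is a matrix algebra locally in the Zariski topology. Write its fiber at $x$ as $A(x)=\End(V_x)$. An element $g\in\W_x$ acts on $A(x)$ as conjugation by an operator $u_g$, unique up to a scalar. Let $\W_x^0$ be the kernel of this action.

\begin{defn}
We call $A$ \emph{saturated} if, for every $x$, the group $\W_x^0$ is generated by reflections and the operators $u_g$, $g\in\W_x/\W_x^0$, are linearly independent.
\end{defn}

The second condition says that $V_x$ is a faithful module over a twisted group algebra of $\W_x/\W_x^0$. Equivalently, it contains all simple modules over that algebra.

Homomorphisms from a finite group to $PGL_m(\C)$ are rigid. So if a subgroup of $\W$ fixes a connected subset of $X$ pointwise, its actions on the fibers over that subset are all isomorphic. We refer to this as \emph{rigidity}.

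By Galois descent, $(A\otimes\C(X))^\W$ is central simple over $\C(X)^\W$. We denote its Brauer class by $\beta(A)$. The algebra $A^\W$ is an order in it, with center $\CO(X)^\W$.

\begin{lemma}\label{simples}
The simple $A^\W$-modules on which the center acts through $x$ are the simple modules over $A(x)^{\W_x}$.
\end{lemma}

\begin{proof}
Restriction of $A$ to the reduced orbit of $x$ is surjective, and taking invariants is exact. So $A^\W\to A(x)^{\W_x}$ is onto. Its kernel is nilpotent modulo the maximal ideal of $x$ in $\CO(X)^\W$.
\end{proof}

\subsection{The Morita criterion}

\begin{prop}\label{morita}
Let $A,A'$ be saturated. Suppose that every mirror has a Zariski dense set of points over which $A^\W$ and $A'^{\,\W}$ have the same number of simple modules. Then these algebras are Morita equivalent over $\CO(X)^\W$ if and only if $\beta(A)=\beta(A')$.
\end{prop}

\begin{proof}
The condition is clearly necessary. Assume that it holds.

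\textbf{Step 1.} Over a general point of a mirror there is one simple module if the reflection acts trivially on the fiber, and there are two otherwise. By rigidity, the reflection acts trivially either everywhere along the mirror or nowhere. So the mirrors with trivial action are the same for $A$ and $A'$. Call them \emph{inert}. For both algebras, $\W_x^0$ is generated by the reflections in the inert mirrors through $x$.

\textbf{Step 2.} The equality of Brauer classes gives a $\W$-equivariant invertible bimodule between $A\otimes\C(X)$ and $A'\otimes\C(X)$. Choose a finitely generated $\W$-stable $A$--$A'$-subbimodule spanning it, and let $\M$ be its reflexive hull over $\CO(X)$. Locally, $A$ and $A'$ are the endomorphism algebras of free modules $V$ and $V'$, and $\M=\Hom(V',V)\otimes\mathcal L$ with $\mathcal L$ reflexive of rank one. Since $X$ is smooth, $\mathcal L$ is a line bundle. Thus $\M$ is an equivariant invertible bimodule.

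Along an inert mirror, the reflection acts on $\M$ by a bimodule automorphism of square one, hence by a constant sign. Let $D$ be the union of the inert mirrors where this sign is $-1$. It is $\W$-stable. A reflection acts by $-1$ on the conormal bundle of its mirror, so after replacing $\M$ by $\M(-D)$ all signs are $+1$. Now $\W_x^0$ acts trivially on $\M(x)$ for every $x$.

\textbf{Step 3.} The action of $\W_x/\W_x^0$ on $\M(x)=\Hom(V'_x,V_x)$ has the form $m\mapsto u_gm(u'_g)^{-1}$. Hence $V_x$ and $V'_x$ are modules over the same twisted group algebra $R$, and $\M(x)^{\W_x}=\Hom_R(V'_x,V_x)$. Both contain all simple $R$-modules. So the identity of $V_x$ is a sum of $R$-linear maps factoring through $V'_x$.

Let $I\subset A^\W$ be the image of the pairing of $\M^\W$ with $(\M^{-1})^\W$. As in Lemma \ref{simples}, invariant vectors in a fiber lift to invariant sections. So the image of $I$ in each $A(x)$ contains $1$, and $AI=A$ by Nakayama's lemma. Averaging over $\W$ gives $I=A^\W$. By symmetry, the pairing into $A'^{\,\W}$ is onto as well. Therefore $\M^\W$ defines a Morita equivalence.
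\end{proof}

We will use the following lemma twice to kill Brauer classes.

\begin{lemma}\label{tensor}
Let a group $\Gamma$ act on a tensor product $B=B_1\otimes\dots\otimes B_r$ of complex matrix algebras, permuting the factors. Suppose that the stabilizer of each factor acts on it through a subgroup of the symmetric group $\mathfrak S_3$. Then the action comes from a linear representation of $\Gamma$ on the simple $B$-module.
\end{lemma}

\begin{proof}
Subgroups of $\mathfrak S_3$ have trivial Schur multiplier. So the action of the stabilizer of $B_j$ lifts to the simple $B_j$-module. Choose one $j$ in each orbit, apply tensor induction to $\Gamma$, and take the tensor product over the orbits.
\end{proof}

\section{Spectral description of $\J(G)$}\label{spec}

In this section $G$ is any connected reductive group over $F$.

\subsection{Families of induced representations}
For a Levi subgroup $M$, put $X=X^*(M)_F\otimes\C^*$. Sending $\xi\otimes c$ to $m\mapsto c^{\operatorname{val}\xi(m)}$ defines an isogeny from $X$ to the torus of unramified characters of $M$. Let $\operatorname{Re}x\in\mathfrak a_M^*$ be the real part of the character $x$. For a parabolic subgroup $P$ with Levi factor $M$, let $X_P^+$ be the set of $x$ with $\langle\operatorname{Re}x,\alpha^\vee\rangle\ge0$ for all roots $\alpha$ of $P$.

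Let $\sigma$ be a unitary discrete series representation of $M$, and let $\sigma_x$ be its twist by $x$. Restricting functions to a good maximal compact subgroup, we realize the normalized induced representations $I_P(\sigma_x)$ on a space independent of $x$.

\begin{defn}[\cite{BK}]
The algebra $\J(G)$ consists of those $f\in\mathcal C(G)$ such that, for all $P$ and $\sigma$, the function $x\mapsto I_P(\sigma_x)(f)$ on $X_u$ extends to a rational function on $X$ which is regular on $X_P^+$.
\end{defn}

In \cite{BK}, $\sigma$ runs over all tempered representations. This gives the same algebra, by induction in stages. Everything below also holds for the opposite sign convention for $X^+_P$.

Let $\W$ be the finite group of transformations $x\mapsto x_0\,w(x)$, where $w\in N_G(M)/M$ and $x_0\in X$ satisfy $w\sigma\simeq\sigma_{x_0}$. Such an $x_0$ lies in $X_u$. The group $\W_x$ is identified with the stabilizer of $\sigma_x$ in $N_G(M)/M$.

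Let $\dd$ be the class of $(M,\sigma)$ modulo conjugation and twisting by $X_u$. Choose a compact open subgroup $K$ such that every representation in the Bernstein component of $I_P(\sigma)$ is generated by its $K$-fixed vectors. Put $V_P=I_P(\sigma)^K$, and let $\CH_K$ be the Hecke algebra of $K$. We use three classical results.

\begin{itemize}
\item[(H1)] \cite{W}. We have $\mathcal C(G)=\bigoplus_\dd\mathcal C_\dd$. The $K$-bi-invariant part of $\mathcal C_\dd$ is the algebra of smooth functions $X_u\to\End(V_P)$ commuting with the normalized intertwining operators $I_P(\sigma_x)\to I_P(\sigma_{gx})$, $g\in\W$. An irreducible tempered representation occurs in $I_P(\sigma_x)$ for a unique $\dd$ and a unique orbit $\W x\subset X_u$.
\item[(H2)] \cite[Theorem 2.1]{Ar1}. The standard intertwining operator $I_P(\sigma_x)\to I_Q(\sigma_x)$ is rational in $x$. After multiplication by a scalar rational function, it is regular and invertible on $X_u$. If $P,Q$ are adjacent across a root $\alpha$, the standard operator is induced from the Levi subgroup $M_\alpha\supset M$ of relative rank one. So it is unchanged when $x$ is multiplied by an element of $X^*(M_\alpha)_F\otimes\C^*$.
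\item[(H3)] \cite{Si}, \cite[\S2]{Ar2}. For $x\in X_u$, the elements of $\W_x$ whose normalized operators are scalar form a reflection group. The operators indexed by the quotient group form a basis of $\End_G I_P(\sigma_x)$.
\end{itemize}

It follows that $\J(G)=\bigoplus_\dd\J_\dd$, where $\J_\dd=\J(G)\cap\mathcal C_\dd$. The idempotent of $K$ generates the Bernstein component of $\CH(G)$ as a two-sided ideal. Hence $\J_\dd$ is Morita equivalent to its $K$-bi-invariant part $\J_\dd^K$.

\subsection{The blocks of $\J(G)$}

\begin{prop}\label{padic}
There is a saturated algebra $A$ on $X$ with $\J_\dd^K\simeq A^\W$. For $x\in X_u$, the simple modules over $x$ are the spaces of $K$-fixed vectors in the constituents of $I_P(\sigma_x)$. The algebra $(A\otimes\C(X))^\W$ is a quotient of $\CH_K\otimes\C(X)^\W$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Put $A_P=\End(V_P)\otimes\CO(X)$. For general $x\in X_u$, the representation $I_P(\sigma_x)$ is irreducible by (H3). So $\CH_K\otimes\C(X)\to A_P\otimes\C(X)$ is onto. By (H2), its kernel is independent of $P$. Thus all the $A_P$ are orders in one quotient $\mathcal D$ of $\CH_K\otimes\C(X)$.

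If $g\in\W$ has linear part $w$, left translation by $w$ and an isomorphism $w\sigma\simeq\sigma_{x_0}$ give an isomorphism $I_P(\sigma_x)\simeq I_{wP}(\sigma_{gx})$ of algebraic families. So the action of $\W$ on the second factor of $\CH_K\otimes\C(X)$ descends to $\mathcal D$, and $gA_P=A_{wP}$. In particular, $\mathcal D^\W$ is a quotient of $\CH_K\otimes\C(X)^\W$.

\textbf{Step 2.} For a root $\alpha$, let $C_\alpha$ be the set of points where the localizations of $A_P$ and $A_Q$ differ for some pair adjacent across $\pm\alpha$. It is closed. By (H2), it misses $X_u$ and is stable under the image of $X^*(M_\alpha)_F\otimes\C^*$, a subtorus of codimension one. So $C_\alpha$ is a finite union of cosets of this subtorus. On each of them $\langle\operatorname{Re}x,\alpha^\vee\rangle$ is constant. The constant is nonzero, since otherwise the coset would meet $X_u$.

For each root $\alpha$ of $P$, remove from $X$ the cosets in $C_\alpha$ on which this constant is negative. We get a Zariski open set $U_P\supset X_P^+$, and these sets cover $X$. The intersection $U_P\cap U_Q$ misses $C_\alpha$ for every $\alpha$ separating $P$ from $Q$. Following a minimal gallery from $P$ to $Q$, we see that $A_P=A_Q$ on $U_P\cap U_Q$.

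The restrictions $A_P|_{U_P}$ therefore glue to an order $A\subset\mathcal D$ which is locally a matrix algebra. It consists of the elements that are regular in $A_P$ on $X_P^+$ for every $P$. Since $gX_P^+=X_{wP}^+$, it is $\W$-stable. Over $X_u$, the group $\W$ acts by conjugation by the normalized intertwining operators. So (H1) gives $\J^K_\dd=A^\W$.

\textbf{Step 3.} At $x\in X_u$, saturation is (H3). Moreover, $A(x)^{\W_x}$ is the commutant of $\End_GI_P(\sigma_x)$, which is the image of $\CH_K$. With Lemma \ref{simples}, this describes the simple modules over $x$.

Write an arbitrary point as $x=x_u\exp(\lambda)$, with $x_u\in X_u$ and $\lambda$ real. Then $\W_x$ is the stabilizer of $\lambda$ in $\W_{x_u}$. It fixes the path $x_u\exp(t\lambda)$. By rigidity, its action on $A(x)$ is isomorphic to its action on $A(x_u)$. So $\W_x^0$ is the stabilizer of $\lambda$ in the reflection group $\W^0_{x_u}$, and is generated by reflections. Linear independence is inherited from $\W_{x_u}/\W_{x_u}^0$.
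\end{proof}

\section{The convolution algebras $\K_\nu$}\label{dual}

Fix $\nu$ and write $Z=Z_\nu$, $\widetilde Z=\widetilde Z_\nu$. In a finite Galois form of ${}^LG$, some power of $\varphi(\Fr)$ lies in $Z$. So $Z\varphi(\Fr)$ is a union of components of a linear algebraic group. Every component of such a group contains an element of finite order. This justifies the choice of $\theta$, and shows that each component of $Z\theta$ contains the Frobenius of a bounded parameter.

\subsection{Centrally extended sets}
A finite centrally extended $\widetilde Z$-set \cite{BO} is a finite $\widetilde Z$-set $Y$ with an equivariant family of central extensions of the stabilizers by $\C^*$. On $Y\times Y$ we use the given extensions for the first factor and their inverses for the second. An equivariant sheaf assigns to each orbit a representation of the extended stabilizer on which $\C^*$ has weight one.

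For $y\in Y$, let $\mathcal L_y$ be the line bundle on the stabilizer of $y$ whose sections are the functions of weight one on its extension. The spaces
\[
\E_s=\bigoplus_{y\in Y^s}\mathcal L_{y,s}
\]
form a conjugation equivariant vector bundle $\E$ on $\widetilde Z$. If $h$ commutes with $s$ and both fix $y$, then $h$ acts on $\mathcal L_{y,s}$ by the commutator of their lifts, up to inversion.

\begin{lemma}\label{char}
(a) Taking traces gives $\K_\nu\simeq\End(\E|_{Z\theta})^Z$.

(b) The identity component of the centralizer $Z^s$ acts trivially on $\E_s$.
\end{lemma}

\begin{proof}
(a) To an equivariant sheaf $\mathcal F$, assign the endomorphism of $\E_s$ with matrix entries $\operatorname{tr}(s,\mathcal F_{y,y'})$. In a convolution $\bigoplus_{y''}\mathcal F_{y,y''}\otimes\mathcal G_{y'',y'}$, only the $y''$ fixed by $s$ contribute to the trace. So we get a homomorphism $K_{\widetilde Z}(Y\times Y)\otimes\C\to\End(\E)^{\widetilde Z}$. It is bijective orbit by orbit, because irreducible characters form a basis of the regular class functions on a reductive group.

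Now restrict to $Z\theta$. An element $s$ of this coset acts trivially on $\E_s$ and generates $\widetilde Z/Z$. So invariance under $Z$ implies invariance under $\widetilde Z$.

(b) Choose $m$ with $s^m\in Z^0$. The $m$-th power of the commutator character of $(Z^s)^0$ takes values in the intersection of $\C^*$ with the derived group of the extension of $Z^0$. This intersection is finite, so the character is trivial.
\end{proof}

For $s=\varphi(\Fr)$ we have $Z^s=S_\varphi$. So $\E_s$ is a representation of $\Gamma_\varphi$, and we get $\K_\nu$-modules $E(\varphi,\rho)=\Hom_{\Gamma_\varphi}(\rho,\E_s)$.

\begin{defn}\label{large}
The pair $(n,Y)$ is \emph{large} if $E(\varphi,\rho)\ne0$ for all $\varphi$ extending $\nu$ and all $\rho\in\operatorname{Irr}\Gamma_\varphi$.
\end{defn}

\begin{lemma}
Large pairs exist.
\end{lemma}

\begin{proof}
For sufficiently divisible $n$, each component of $Z\theta$ contains an element $s_0$ of order $n$ in $\widetilde Z$. It suffices to treat one component $Z^0s_0$ and then take a disjoint union. Put $H=Z^0\rtimes\langle s_0\rangle$, so that $H\cap Z=Z^0$.

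Let $S$ be the connected center of $Z^0$, and let $Z_{sc}$ be the simply connected cover of its derived group. Put $m=|\pi_0(S^{s_0})|$. Consider the isogeny
\[
Z'=Z_{sc}\times S\longrightarrow Z^0,\qquad(g,c)\mapsto gc^m,
\]
with kernel $C$. It extends to $Z'\rtimes\langle s_0\rangle\to H$. Pushing out along an $s_0$-invariant character $\xi$ of $C$ gives a central extension of $H$ by $\C^*$. Let $Y$ be the union of copies of $\widetilde Z/H$, one for each $\xi$.

Let $s\in Z^0s_0$ be semisimple. The group $Z_{sc}^s$ is connected \cite[Theorem 8.1]{St}. By the choice of $m$, the image of $(Z')^s$ in $Z^0$ is connected. Suppose that $h\in(Z^0)^s$ is killed by the commutator characters for all $\xi$. Then the commutator of $s$ with a lift of $h$ is trivial in the coinvariants of $C$. So $h$ has a lift in $(Z')^s$, and $h\in(Z^s)^0$.

The commutator characters thus form a group which separates the points of $\pi_0((Z^0)^s)$. Hence their sum contains its regular representation. The space $\E_s$ contains the representation of $\pi_0(Z^s)$ induced from this sum, and therefore contains the regular representation.
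\end{proof}

\begin{remark}\label{proj}
Choose an equivariant family of weight one representations $V_y$ of dimension at least two, and put $\mathcal Y=\bigsqcup_y\mathbb P(V_y)$. The bundles $\CO(-i)$, $0\le i<\dim V_y$, form a full exceptional collection on $\mathcal Y$. They are indexed by a centrally extended set $Y'\supset Y$, which is again large. By the projective bundle theorem, using this collection on the first factor and its dual collection on the second gives a ring isomorphism $K_{\widetilde Z}(Y'\times Y')\simeq K_{\widetilde Z}(\mathcal Y\times\mathcal Y)$. So $\K_\nu$ can be given either of the two shapes in \eqref{iw}.
\end{remark}

\subsection{The blocks of $\K_\nu$}\label{blocks}
We need the twisted Chevalley restriction theorem \cite{Moh}, \cite{X}. Let $H$ be reductive, let $s\in H$ be semisimple, and let $T$ be a maximal torus of its centralizer. Then every semisimple element of $H^0s$ is $H^0$-conjugate into $Ts$, the group $N_{H^0}(Ts)/T$ is finite, and
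\begin{equation}\label{chev}
\CO(H^0s)^{H^0}\xrightarrow{\ \sim\ }\CO(Ts)^{N_{H^0}(Ts)}.
\end{equation}

Fix a component of $Z\theta$ and a bounded $\varphi$ with $s=\varphi(\Fr)$ in this component. Let $T$ be a maximal torus of $S_\varphi$. Its centralizer in ${}^LG$ is a Levi subgroup ${}^LM$ in which $\varphi$ is discrete, and
\[
T=(Z(M^\vee)^{W_F})^0=X^*(M)_F\otimes\C^*.
\]
Let $\varphi_t$ be the parameter with Frobenius $ts$, and identify $Ts$ with $T$. Put $N=N_Z(Ts)$ and $\widetilde\W=N/T$. The kernel of the action of $\widetilde\W$ on $T$ is $Z_{S_\varphi}(T)/T$. This is the component group $\Gamma_\varphi^M$ of $\varphi$ as a parameter for $M$.

For every $t$, the centralizer of $T$ in $S_{\varphi_t}$ equals $Z_{S_\varphi}(T)$. So $T$ is a maximal torus of $S_{\varphi_t}$. Conjugacy of maximal tori now has three consequences. First, $\varphi_t$ and $\varphi_{t'}$ are conjugate exactly when $t'\in\widetilde\W t$. Second, the stabilizer of $Z^0s$ in $Z$ is $Z^0N$. Third, there is an exact sequence
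\begin{equation}\label{ses}
1\to W_t\to\widetilde\W_t\to\Gamma_{\varphi_t}\to1,
\end{equation}
where $W_t$ is the Weyl group of $(S_{\varphi_t}^0,T)$.

For $\rho\in\operatorname{Irr}\Gamma_\varphi^M$, put
\[
\E_\rho=\Hom_{\Gamma_\varphi^M}(\rho,\E|_{Ts}),\qquad A'=\End(\E_\rho),\qquad
\W'=\operatorname{Stab}_{\widetilde\W}(\rho)/\Gamma_\varphi^M.
\]
Let $\kappa_\rho\in H^2(\W',\C^*)$ be the obstruction to extending $\rho$ to its stabilizer.

\begin{prop}\label{galois}
The blocks of $\K_\nu$ supported on the conjugates of $Z^0s$ are the algebras $A'^{\,\W'}$, with $\rho$ taken modulo $\widetilde\W$. Each $A'$ is saturated. Its simple modules over $t$ are the $E(\varphi_t,\tilde\rho)$ such that $\tilde\rho|_{\Gamma_\varphi^M}$ contains $\rho$. Up to inversion, $\beta(A')$ is the image of $\kappa_\rho$ in $H^2(\W',\C(T)^*)$.
\end{prop}

\begin{proof}
A matrix entry of an endomorphism of $\E|_{Z^0s}$ is a function of weight one on a component of a central extension of $Z^0\langle s\rangle$. By Lemma \ref{char}(b), the preimage of $T$ in that extension is a maximal torus in the centralizer of a lift of $s$. Apply \eqref{chev} to each entry, and then take invariants under $N$. This identifies the factor of $\K_\nu$ in question with $\End(\E|_{Ts})^{\widetilde\W}$.

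Decomposing $\E|_{Ts}$ under the normal subgroup $\Gamma_\varphi^M$ gives the stated factors. They are blocks because their centers are domains. The group $\W'$ acts projectively on $\E_\rho$ with constant cocycle $\kappa_\rho^{\pm1}$, which gives the formula for $\beta(A')$.

The subgroups $W_t$ and $\Gamma_\varphi^M$ are normal in $\widetilde\W_t$. They intersect trivially, since $W_t$ acts faithfully on $T$. So they commute. Hence $W_t$ embeds in $\W'_t$ as a reflection group, and by \eqref{ses}
\[
\W'_t/W_t=\operatorname{Stab}_{\Gamma_{\varphi_t}}(\rho)/\Gamma_\varphi^M.
\]
By Lemma \ref{char}(b), $W_t$ acts trivially on $A'(t)$.

By Clifford theory, the simple modules over the relevant twisted group algebra of $\W'_t/W_t$ are the nonzero spaces $\Hom_{\Gamma_\varphi^M}(\rho,\tilde\rho)$, $\tilde\rho\in\operatorname{Irr}\Gamma_{\varphi_t}$. The multiplicity space of this module in $\E_\rho(t)$ is $E(\varphi_t,\tilde\rho)$, which is nonzero because $Y$ is large. So $A'$ is saturated. Lemma \ref{simples} gives its simple modules.
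\end{proof}

It follows that the $E(\varphi,\rho)$ are the simple $\K_\nu$-modules, and that non-conjugate pairs give non-isomorphic modules. The data $(T,\W',W_t,\kappa_\rho)$ do not involve $n$ or $Y$. By Proposition \ref{morita}, neither does the Morita class of $\K_\nu$.

\section{Proof of Theorem \ref{B}}\label{pB}

\subsection{The hypothesis}\label{llc}
A \emph{tempered local Langlands correspondence} consists of a bijection $(\varphi,\rho)\mapsto\pi_M(\varphi,\rho)$ for every Levi subgroup $M$ of $G$, including $G$ itself. Its source is the set of $M^\vee$-classes of pairs with $\varphi$ a bounded parameter for $M$ and $\rho\in\operatorname{Irr}\Gamma_\varphi^M$. Its target is the disjoint union of the tempered duals of the pure inner forms $M_z$. Each $M_z$ is a Levi subgroup of the corresponding $G_z$. For $\varphi$ discrete in ${}^LM$, we require the following.

\begin{itemize}
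\item[(L1)] The representation $\sigma=\pi_M(\varphi,\rho)$ is a discrete series.
\item[(L2)] We have $\pi_M(\varphi_t,\rho)=\sigma_t$ for $t\in X_u$.
\item[(L3)] The constituents of $I_P(\sigma)$ are the $\pi_G(\varphi,\tilde\rho)$ such that $\tilde\rho|_{\Gamma_\varphi^M}$ contains $\rho$.
\end{itemize}

\subsection{Matching the blocks}
Take a block $A'^{\,\W'}$ on the dual side, given by $(M,\varphi,\rho)$. By (L1), $\sigma=\pi_M(\varphi,\rho)$ defines a block of $\J(G_z)$. Write it as $A^\W$ as in Proposition \ref{padic}. Both $A$ and $A'$ live on the torus $X=T$.

Identify $E(\varphi,\tilde\rho)$ with $\pi_G(\varphi,\tilde\rho)$ for all bounded $\varphi$. Then (L2), (L3) and Propositions \ref{padic} and \ref{galois} give
\begin{equation}\label{match}
\{\text{simple $A^\W$-modules over }t\}=\{\text{simple $A'^{\,\W'}$-modules over }t\},\qquad t\in X_u.
\end{equation}
The blocks on either side partition the set of tempered representations into nonempty parts. By \eqref{match}, each part for the dual side is a part for the $p$-adic side. So the two partitions agree, and we get a bijection of blocks.

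The group $\W'$ preserves $X_u$, because $\varphi_t$ is bounded exactly for $t\in X_u$. The left sides of \eqref{match} for $t$ and $t'$ coincide exactly when $t'\in\W t$. The right sides coincide exactly when $t'\in\W't$. So $\W$ and $\W'$ have the same orbits on $X_u$.

For $g\in\W$, the finitely many closed sets $\{x:gx=g'x\}$, $g'\in\W'$, therefore cover the Zariski dense set $X_u$. One of them is $X$, so $g\in\W'$. By symmetry $\W=\W'$, and this identifies the centers.

Every mirror is the translate of a subtorus by a point of $X_u$, so its unitary points are Zariski dense in it. By \eqref{match}, the hypothesis of Proposition \ref{morita} holds. That proposition finishes the proof. \qed

\begin{remark}\label{variants}
The same proof applies if the correspondence is given only between unipotent representations and parameters trivial on $I_F$.

By \eqref{match}, any equivalence which is linear over the centers matches tempered $L$-packets. For $M=G$, each side of \eqref{match} has one element. So such an equivalence sends the discrete series $\pi_G(\varphi,\rho)$ to $E(\varphi,\rho)$.
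\end{remark}

\section{Proof of Theorem \ref{C}}\label{pC}

\subsection{Reduction to a root subsystem}
Let $R\supset R^+$ be the roots of $H$. By the Bernstein presentation \cite[\S\S3, 5]{L3}, $H$ is the subalgebra of $\C(\T)\rtimes W_0$ generated by $\CO(\T)$ and the elements
\[
b_\alpha=c_\alpha(1+s_\alpha),\qquad\alpha\text{ simple}.
\]
Here $c_\alpha$ is a rational function of the character $\alpha$, and $w(c_\alpha)=c_{w\alpha}$. We define $b_\alpha$ for all roots by the same formula. Since the parameters are positive, the zeros and poles of $c_\alpha$ occur at real values of $\alpha$. These values are positive unless $\alpha^\vee$ is divisible by $2$.

Let $D_0$ be a central simple quotient of $H\otimes k_0$. Choose a finite Galois extension $k/k_0$, with group $\Gamma$, such that $D=D_0\otimes k$ is a matrix algebra and the weights of $\CO(\T)$ on its simple module lie in $\T(k)$. These weights lie in one $W_0$-orbit, and $\Gamma$ permutes them.

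Call a coset of $\T(\R_{>0})$ in $\T(k)$ a \emph{class}. Fix a class $\varpi$ containing a weight. It is a homomorphism $X^*(\T)\to k^*/\R_{>0}$. Its image is finitely generated with cyclic torsion, so it embeds in $\C^*$. Thus $\varpi$ has the same stabilizer as a complex point of $\T$. By hypothesis, this stabilizer is the Weyl group $W(\Sigma)$ of
\[
\Sigma=\{\alpha\in R:s_\alpha\varpi=\varpi\}.
\]
Put $\Sigma^+=\Sigma\cap R^+$. Let $\epsilon\in D$ be the projector onto the sum of the generalized weight spaces with weights in $\varpi$.

Lusztig's first reduction theorem \cite[\S8]{L3} gives the following.
\begin{itemize}
\item[(R1)] If $w\Sigma^+\subset R^+$, then $w\epsilon$ and $\epsilon w^{-1}$ define elements of $D$. They are mutually inverse isomorphisms between the sums of generalized weight spaces for $\varpi$ and for $w\varpi$.
\item[(R2)] The algebra $\epsilon D\epsilon$ is generated over $k$ by $\CO(\T)\epsilon$ and the $b_\beta\epsilon$, with $\beta$ simple in $\Sigma^+$. These elements satisfy the relations of an affine Hecke algebra with roots $\Sigma$.
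\end{itemize}
The elements in question lie in the completion of $H\otimes k$ at the central character, and multiply as in $\C(\T)\rtimes W_0$.

The proof of the reduction theorem works over $k$, since it only uses that $c_\alpha$ is regular and invertible on a class not fixed by $s_\alpha$. Indeed, on such a class the generator $b_\alpha$ can be replaced by $s_\alpha$. The products of these reflections starting from $\varpi$ are exactly the $w$ in (R1), and there is one for each class in $W_0\varpi$. Conjugating the remaining generators back to $\varpi$ gives (R2).

\subsection{Galois descent}

\textbf{Step 1.} For a weight $x\in\varpi$, the cocycle $w\mapsto\log(wx/x)$ of $W(\Sigma)$ takes values in a real vector space, so it is a coboundary. Hence $x=x_0\exp(\lambda)$ for a unique $\lambda\in\R\Sigma^\vee$ and a unique $x_0$ fixed by $W(\Sigma)$. The weights in $\varpi$ are $W(\Sigma)$-conjugate, so they all give the same $x_0$.

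For $\gamma\in\Gamma$, there is a unique $w_\gamma\in W_0$ with $\gamma\varpi=w_\gamma\varpi$ and $w_\gamma\Sigma^+\subset R^+$. The actions of $\Gamma$ and $W_0$ commute, so $\gamma\varpi$ also has stabilizer $W(\Sigma)$. Thus $w_\gamma\Sigma^+=\Sigma^+$. Uniqueness gives $w_{\gamma\gamma'}=w_{\gamma'}w_\gamma$ and $\gamma x_0=w_\gamma x_0$.

By (R1), the elements $u_\gamma=w_\gamma\epsilon$ lie in $\gamma(\epsilon)D\epsilon$, and $\gamma(u_{\gamma'})u_\gamma=u_{\gamma\gamma'}$. So $a\mapsto\gamma(a)u_\gamma$ is a descent datum on the $D$-module $D\epsilon$. Consequently $D_0$ is Brauer equivalent to $(\epsilon D\epsilon)^\Gamma$, where $\Gamma$ acts by
\begin{equation}\label{twist}
a\mapsto w_\gamma^{-1}\gamma(a)w_\gamma.
\end{equation}

\textbf{Step 2.} For $\xi\in X^*(\T)$, put $\vartheta_\xi=\xi(x_0)^{-1}\xi\epsilon$. Its eigenvalues are positive real numbers. Let $B\subset\epsilon D\epsilon$ be the \emph{complex} algebra generated by the $\vartheta_\xi$ and the $b_\beta\epsilon$. Since $x_0$ is fixed by $W(\Sigma)$, we have $\beta(x_0)=\pm1$. So the Hecke relations among these generators have complex coefficients. The $\vartheta_\xi$ are algebraic over $\C$, and it follows that $B$ is finite dimensional.

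By (R2), $B$ spans the matrix algebra $\epsilon D\epsilon$ over $k$. Its radical spans a nilpotent ideal, and its central idempotents are central in $\epsilon D\epsilon$. So $B$ is a complex matrix algebra, and $\epsilon D\epsilon=B\otimes_\C k$.

\textbf{Step 3.} For an irreducible component $\Sigma_j$ of $\Sigma$, let $B_j$ be generated by the $\vartheta_\beta$ and $b_\beta\epsilon$ with $\beta$ simple in $\Sigma_j$. These subalgebras commute with each other.

They also generate $B$. Indeed, the element $\log\vartheta_\xi$ is a polynomial in $\vartheta_\xi$ and is additive in $\xi$. It vanishes if $\xi$ is $W(\Sigma)$-invariant, since $\vartheta_\xi$ is then central with eigenvalue $1$. So every $\vartheta_\xi$ is the exponential of a rational linear combination of the $\log\vartheta_\beta$.

As $B$ is simple, each $B_j$ has zero radical and trivial center. Thus $B=\bigotimes_jB_j$ is a tensor product of matrix algebras.

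The action \eqref{twist} sends $\vartheta_\xi$ to $\vartheta_{w_\gamma^{-1}\xi}$ and $b_\beta\epsilon$ to $b_{w_\gamma^{-1}\beta}\epsilon$. So it preserves $B$ and permutes the $B_j$. The stabilizer of $B_j$ acts on it through automorphisms of a connected Dynkin diagram, hence through a subgroup of $\mathfrak S_3$. By Lemma \ref{tensor}, the action lifts to the simple $B$-module $V$. Therefore
\[
(\epsilon D\epsilon)^\Gamma=\End_{k_0}\big((V\otimes k)^\Gamma\big),
\]
and $D_0$ is split. \qed

\section{Proof of Theorem \ref{A}}\label{pA}

\subsection{The correspondence}
For the groups in (a), a correspondence satisfying (L1)--(L3) is provided by the local Langlands correspondence for general linear groups together with \cite{Ar3}, \cite{Mok}, \cite{KMSW} and \cite{I}; see also \cite{AGIKMS}. For unipotent representations it is \cite[Theorem 1]{So}, which builds on \cite{L4}. By Theorem \ref{B} and Remark \ref{variants}, it remains to prove that $\beta(A)$ and $\beta(A')$ are trivial for each block.

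\subsection{The $p$-adic side}
By Proposition \ref{padic}, $\beta(A)$ is the class of a central simple quotient of $\CH_K\otimes\C(X)^\W$. The conclusion of Theorem \ref{C} is invariant under Morita equivalence. So it suffices to know that each relevant Bernstein component is the module category of an algebra satisfying the hypothesis of that theorem.

In case (a), Heiermann \cite{H1}, \cite{H2} shows that each component is the module category of a tensor product of algebras of the following kinds: affine Hecke algebras with positive parameters for the root data of $GL_r$, $Sp_{2r}$ or $SO_{2r+1}$, and the one for $SO_{2r}$ extended by the outer automorphism. The last of these is an algebra of type $B_r$ in which the short roots have parameters $1$. In every factor, $\T=(\C^*)^r$ and $W_0$ is the group of all permutations or of all signed permutations. The stabilizers are products of such groups, and are generated by reflections.

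In case (b), the unipotent components are described by the Hecke algebras of unipotent types \cite{Mor}. By \cite[\S\S1, 5, 6]{L4}, these are products of affine Hecke algebras with positive parameters of the following form. There is an affine Weyl group $W^*$, generated by reflections of a real affine space $V$, with translation lattice $\Lambda$, such that $\T=V_\C/\Lambda$ and $W_0=W^*/\Lambda$. The stabilizer of the image of $v+iv'$ is the stabilizer of $v'$ in the finite reflection group $W_v^*$. It is generated by reflections.

So $\beta(A)$ is trivial in both cases.

\subsection{The dual side for classical groups}
We keep the notation of Section \ref{blocks}. For $GL_m$ the group $\Gamma_\varphi^M$ is trivial, so $\kappa_\rho=1$.

In the other cases, write the standard representation of $G^\vee$ as $U_0\oplus U'$, where $U_0$ is the zero weight space of $T$ and $U'$ is the sum of the other weight spaces. The group $N$ preserves this decomposition. The centralizer of $\varphi$ in $M^\vee$ is $T\times S_0$, where $S_0$ is its centralizer in the factor of $M^\vee$ acting on $U_0$.

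For $g\in N$, all commutators of $g$ with the image of $\varphi$ lie in $T$, which acts trivially on $U_0$. So $g_0=g|_{U_0}$ is centralized by $\varphi$. For $G^\vee=Sp_{2m}$ and for unitary groups, $g\mapsto g_0$ is a retraction $N\to S_0$. For $G^\vee=SO_{2m+1}$, the dimension of $U_0$ is odd, and $g\mapsto\det(g_0)g_0$ is such a retraction.

Thus $\Gamma_\varphi^M=\pi_0(S_0)$ is a retract of $\widetilde\W$. So $\rho$ extends to $\widetilde\W$, and $\kappa_\rho=1$. This proves (a).

\subsection{The dual side for unipotent parameters}
Now $G^\vee$ is simply connected and almost simple, and we regard $s$ as an element of $Z_e$.

\textbf{Step 1.} Let $L$ be the centralizer of $Ts$ in $G^\vee$. It is the centralizer of a general element of $Ts$, so it is connected \cite[Theorem 8.1]{St}. It contains the image of $\nu$, and $Z_L(\nu)=Z_{S_\varphi}(T)$. Hence $T=Z(L)^0$, and $\rho$ defines an irreducible $L$-equivariant local system $\mathcal R$ on the $L$-orbit of $e$. The group $\W'$ is the stabilizer of $\mathcal R$ in $N_{G^\vee}(Ts)/L$. The lines $\Hom(g^*\mathcal R,\mathcal R)$ define a central extension of $\W'$, and its class is $\kappa_\rho$.

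Choose a maximal torus $T^\vee$ of $L$. The group $W_a=X_*(T^\vee)\rtimes W(G^\vee,T^\vee)$ is a Coxeter group, because $G^\vee$ is simply connected. Let $\Delta$ be its set of simple affine roots. A proper subset $\Theta\subset\Delta$ defines a finite subgroup $W_\Theta$, and a connected reductive subgroup $L_\Theta\supset T^\vee$ with Weyl group $W_\Theta$. Put
\[
W^\Theta=\{w\in W_a:w\Theta=\Theta\}.
\]

Take a component of the preimage of $T_us$ under $\exp(2\pi i\,\cdot)\colon X_*(T^\vee)_\R\to T^\vee$. Since $T=Z(L)^0$, it is an intersection of affine root hyperplanes. After conjugation, it is spanned by the facet of the fundamental alcove defined by some $\Theta$, and then $L=L_\Theta$.

An element of $N_{G^\vee}(Ts)$ can be modified by $L$ so that it normalizes $T^\vee$ and the simple roots of $L$. It then lifts to $W^\Theta$, uniquely up to a translation by $X_*(T)$. Therefore
\[
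\W'=\Omega/X_*(T),\qquad\Omega=\operatorname{Stab}_{W^\Theta}(\mathcal R),
\]
and $\Omega$ acts on the universal cover of $Ts$. We first show that $\kappa_\rho$ splits over $\Omega$.

\textbf{Step 2.} We use the generalized Springer correspondence \cite[Theorems 6.5 and 9.2]{L1}. The complex $\operatorname{IC}(\mathcal R)$ is a summand of the complex $\mathcal K_\Theta$ induced from a cuspidal local system $\mathcal F$ on a nilpotent orbit of a standard Levi subgroup $L_{\Theta_0}\subset L_\Theta$. The pair $(\Theta_0,\mathcal F)$ is determined by $\mathcal R$.

For every proper subset $\Theta'\supset\Theta_0$ of $\Delta$, the relative Weyl group
\[
W_{\Theta'}^*=W^{\Theta_0}\cap W_{\Theta'}
\]
is a Coxeter group fixing $\mathcal F$. Its simple reflections $r_\alpha$ are indexed by $\alpha\in\Theta'\setminus\Theta_0$. The lines $\Hom(w^*\mathcal F,\mathcal F)$ define a central extension of $W^*_{\Theta'}$, whose twisted group algebra is $\End(\mathcal K_{\Theta'})$. This extension has a unique splitting for which the trivial representation corresponds to the summand on the induced orbit.

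These splittings are compatible with inclusions of subsets $\Theta'$. Indeed, under induction in stages, the summand on the induced orbit comes from the summand on the intermediate induced orbit, since all the other summands have smaller support.

If $|\Delta\setminus\Theta_0|=1$, then $W^{\Theta_0}$ is trivial. Otherwise $W^{\Theta_0}$ is an affine Coxeter group with simple reflections $r_\alpha$, $\alpha\in\Delta\setminus\Theta_0$ \cite[\S\S2, 5]{L4}. Each of its defining relations lies in one of the groups $W^*_{\Theta'}$. So the compatible splittings glue to a splitting over $W^{\Theta_0}$.

\textbf{Step 3.} By uniqueness of the cuspidal datum, $\Omega\subset W^{\Theta_0}$. So $\Omega$ preserves the standard parabolic subgroup of $L$ with Levi factor $L_{\Theta_0}$. Step 2 now gives a multiplicative family of isomorphisms $w^*\mathcal K_\Theta\simeq\mathcal K_\Theta$, $w\in\Omega$. The induced action on $\End(\mathcal K_\Theta)=\C[W_\Theta^*]$ is conjugation in $W^{\Theta_0}$, which sends $r_\alpha$ to $r_{w\alpha}$.

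We have $\operatorname{IC}(\mathcal R)=\Hom_{W_\Theta^*}(V,\mathcal K_\Theta)$ for an irreducible representation $V$ of $W^*_\Theta$, whose class is $\Omega$-stable. The algebra $\End(V)$ is a tensor product over the irreducible factors of $W_\Theta^*$, and $\Omega$ acts on it through automorphisms of the Coxeter diagram. By Lemma \ref{tensor}, $V$ extends to $W_\Theta^*\rtimes\Omega$. We obtain a multiplicative family of isomorphisms $w^*\mathcal R\simeq\mathcal R$. So $\kappa_\rho$ splits over $\Omega$.

\textbf{Step 4.} A splitting defines a $\kappa_\rho$-twisted action of $\Omega$ on the trivial line bundle over the universal cover of $Ts$. Its restriction to $X_*(T)$ is an honest action, given by a character. The quotient is a holomorphic line bundle on $Ts$ with a $\kappa_\rho$-twisted action of $\W'$. This line bundle is trivial, because a character of a lattice is the exponential of a linear function. Hence $\kappa_\rho$ vanishes in $H^2(\W',\CO^{\mathrm{an}}(T)^*)$.

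Every holomorphic unit on $T$ is a character times an exponential, so
\[
\CO^{\mathrm{an}}(T)^*/\CO(T)^*\simeq\CO^{\mathrm{an}}(T)/\C .
\]
This is a complex vector space, so the finite group $\W'$ has no higher cohomology with coefficients in it. Thus $\kappa_\rho$ already vanishes in $H^2(\W',\CO(T)^*)$. By Proposition \ref{galois}, $\beta(A')$ is trivial. This proves (b). \qed

\begin{thebibliography}{AGIKMS}
\bibitem[AA]{AA} A.~Afgoustidis, A.-M.~Aubert, \emph{$C^*$-blocks and crossed products for classical $p$-adic groups}, IMRN (2022).
\bibitem[Ar1]{Ar1} J.~Arthur, \emph{Intertwining operators and residues I}, J. Funct. Anal. 84 (1989).
\bibitem[Ar2]{Ar2} J.~Arthur, \emph{On elliptic tempered characters}, Acta Math. 171 (1993).
\bibitem[Ar3]{Ar3} J.~Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61 (2013).
\bibitem[AGIKMS]{AGIKMS} H.~Atobe, W.~T.~Gan, A.~Ichino, T.~Kaletha, A.~M\'inguez, S.~W.~Shin, \emph{Local intertwining relations and co-tempered $A$-packets of classical groups}, arXiv:2410.13504.
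\bibitem[ABPS]{ABPS} A.-M.~Aubert, P.~Baum, R.~Plymen, M.~Solleveld, \emph{Conjectures about $p$-adic groups and their noncommutative geometry}, Contemp. Math. 691 (2017).
\bibitem[BKK]{BKK} R.~Bezrukavnikov, I.~Karpov, V.~Krylov, \emph{A geometric realization of the asymptotic affine Hecke algebra}, arXiv:2312.10582.
\bibitem[BO]{BO} R.~Bezrukavnikov, V.~Ostrik, \emph{On tensor categories attached to cells in affine Weyl groups II}, Adv. Stud. Pure Math. 40 (2004).
\bibitem[BK]{BK} A.~Braverman, D.~Kazhdan, \emph{Remarks on the asymptotic Hecke algebra}, arXiv:1704.03019.
\bibitem[D1]{D1} S.~Dawydiak, \emph{The asymptotic Hecke algebra and rigidity}, arXiv:2312.11092.
\bibitem[D2]{D2} S.~Dawydiak, \emph{On Braverman--Kazhdan's asymptotic Hecke algebra for inner forms of $\mathrm{GL}_n$}, arXiv:2606.21313.
\bibitem[DO]{DO} P.~Delorme, E.~Opdam, \emph{Analytic $R$-groups of affine Hecke algebras}, J. Reine Angew. Math. 658 (2011).
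\bibitem[He1]{H1} V.~Heiermann, \emph{Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec param\`etres d'un groupe r\'eductif $p$-adique: le cas des groupes classiques}, Selecta Math. 17 (2011).
\bibitem[He2]{H2} V.~Heiermann, \emph{Local Langlands correspondence for classical groups and affine Hecke algebras}, Math. Z. 287 (2017).
\bibitem[I]{I} H.~Ishimoto, \emph{The endoscopic classification of representations of non-quasi-split odd special orthogonal groups for generic parameters}, IMRN (2024).
\bibitem[KMSW]{KMSW} T.~Kaletha, A.~M\'inguez, S.~W.~Shin, P.-J.~White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.
\bibitem[Lu1]{L1} G.~Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984).
\bibitem[Lu2]{L2} G.~Lusztig, \emph{Cells in affine Weyl groups IV}, J. Fac. Sci. Univ. Tokyo 36 (1989).
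\bibitem[Lu3]{L3} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).
\bibitem[Lu4]{L4} G.~Lusztig, \emph{Classification of unipotent representations of simple $p$-adic groups}, IMRN (1995).
\bibitem[Moh]{Moh} S.~Mohrdieck, \emph{Conjugacy classes of non-connected semisimple algebraic groups}, Transform. Groups 8 (2003).
\bibitem[Mok]{Mok} C.~P.~Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. AMS 235 (2015).
\bibitem[Mor]{Mor} L.~Morris, \emph{Level zero $G$-types}, Compositio Math. 118 (1999).
\bibitem[OS]{OS} E.~Opdam, M.~Solleveld, \emph{Extensions of tempered representations}, Geom. Funct. Anal. 23 (2013).
\bibitem[Si]{Si} A.~Silberger, \emph{The Knapp--Stein dimension theorem for $p$-adic groups}, Proc. AMS 68 (1978); correction, ibid. 76 (1979).
\bibitem[So]{So} M.~Solleveld, \emph{A local Langlands correspondence for unipotent representations}, Amer. J. Math. 145 (2023).
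\bibitem[St]{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. AMS 80 (1968).
\bibitem[Su]{Su} K.~Suzuki, \emph{Trace Paley--Wiener theorem for Braverman--Kazhdan's asymptotic Hecke algebra}, arXiv:2407.02752.
\bibitem[W]{W} J.-L.~Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).
\bibitem[XZ]{X} L.~Xiao, X.~Zhu, \emph{On vector-valued twisted conjugation invariant functions on a group}, Proc. Sympos. Pure Math. 101 (2019).
\end{thebibliography}

\end{document}
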